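# One loop SMEFT Ward identities with finite terms, to all orders in 1/Λ

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the one loop bosonic two point functions of the Standard Model Effective Field Theory in background field gauge. The results include the finite terms, operators of every mass dimension, and an arbitrary gauge parameter. They are closed expressions in the scalar one and two point integrals, and they satisfy the background field Ward identities exactly in $d$ dimensions. From them we obtain gauge independent one loop $W$, $Z$ and Higgs pole masses, and the renormalization of the electric charge, to all orders in $\bar v_T/\Lambda$.

## 1 Introduction

The Standard Model Effective Field Theory (SMEFT) [1] describes heavy new physics by operators suppressed by a scale $\Lambda$. Its predictions are expansions both in loops and in $1/\Lambda$. The geometric formulation (geoSMEFT) [2,3] sums the expansion in $\bar v_T/\Lambda$, where $\bar v_T$ is the Higgs expectation value, for vertices with two or three legs. It does so using finitely many functions of the Higgs field, called connections.

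The Background Field Method (BFM) [4] keeps gauge symmetry manifest in loop calculations. Its SMEFT gauge fixing was given in Ref. [5], and the resulting Ward identities in Ref. [6]. Corbett and Trott [7] calculated the one loop divergences of the electroweak one and two point functions at dimension six, and verified the identities on those divergences.

Other work goes further in one of the two expansions at a time. Finite self energies are known at dimension six [8,9], for anomalous triple gauge couplings [10], and for the leading order electroweak chiral Lagrangian [11]. General formulas exist for renormalizable theories, e.g. Ref. [12]. Ultraviolet poles are known in geometric form for the two derivative bosonic theory, and for much of dimension eight [13]. The closest result to ours is Corbett's calculation of the tadpole, with finite terms, at all orders in $\bar v_T/\Lambda$ [14]. That work stopped at the one point function, because two point functions involve quartic vertices, which no finite set of connections describes.

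In this paper we calculate all bosonic two point functions at one loop and at all orders in $1/\Lambda$, with finite terms. We know of no earlier calculation of this kind. Two facts make it possible. In a suitable polarization basis, the cubic vertices of the whole SMEFT reduce to a short table. The operators outside the connections close on a single propagator, and one angular average integrates all of them.

## 2 SMEFT and geoSMEFT

We work in Euclidean signature with $d=4-2\epsilon$, so a particle of mass $M$ has $k^2=-M^2$. The four real Higgs coordinates $\phi^I$ are measured from the tree level minimum, and $A^A_\mu$ collects all gauge fields. We write

$$
\begin{aligned}
D_\mu\phi^I&=\partial_\mu\phi^I+A^A_\mu t^I_A(\phi), & t_A^I(\phi)&=t_A^I+(T_A)^I_J\phi^J,\\
F^A_{\mu\nu}&=\partial_\mu A^A_\nu-\partial_\nu A^A_\mu+c^A_{BC}A^B_\mu A^C_\nu, & [T_B,T_C]&=c^A_{BC}T_A .
\end{aligned}\tag{1}
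$$

We use one published result (Sec. 2.2 of Ref. [2]; see also Sec. 2 of Ref. [3]). By integration by parts and field redefinitions, the SMEFT Lagrangian at any order in $1/\Lambda$ can be written as $\mathcal L_B+\mathcal L_{\rm odd}+\mathcal L_\psi+\mathcal L_4$, with

$$
\mathcal L_B=\tfrac12h_{IJ}D_\mu\phi^ID_\mu\phi^J+\tfrac14g_{AB}F^A_{\mu\nu}F^B_{\mu\nu}+V+\tfrac12\kappa_{AIJ}F^A_{\mu\nu}D_\mu\phi^ID_\nu\phi^J+\tfrac16w_{ABC}F^A_{\mu\nu}F^B_{\nu\rho}F^C_{\rho\mu},\tag{2}
$$

$$
\mathcal L_{\rm odd}=i\tilde F^A_{\mu\nu}\left[\tfrac14\tilde g_{AB}F^B_{\mu\nu}+\tfrac12\tilde\kappa_{AIJ}D_\mu\phi^ID_\nu\phi^J+\tfrac16\tilde w_{ABC}F^B_{\nu\rho}F^C_{\rho\mu}\right],\tag{3}
$$

$$
\mathcal L_\psi=\tfrac12\bar\psi\left[\gamma\cdot\partial+\mathcal Y+\gamma_\mu(A^A_\mu\tau_A+L_ID_\mu\phi^I)+\tfrac12\gamma_{\mu\nu}\mathsf d_AF^A_{\mu\nu}\right]\psi .\tag{4}
$$

The remainder $\mathcal L_4$ is gauge invariant, and its expansion about the vacuum starts at four fields. The Warsaw basis has this form, and our results hold for every Lagrangian of this form.

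Here $\tilde F_{\mu\nu}=\frac12E_{\mu\nu\rho\sigma}F_{\rho\sigma}$ with $E$ the Levi-Civita tensor, and $\gamma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$. The connections are gauge covariant functions of $\phi$. Of these, $\kappa,\tilde\kappa$ are antisymmetric in $I,J$, and $w,\tilde w$ are totally antisymmetric. The multiplet $\psi$ is in Majorana form, so each Dirac field appears together with its conjugate. Flavour matrices are split as $\mathcal Y=\mathcal Y^++\mathcal Y^-\gamma_5$, and likewise for $\tau,L,\mathsf d$. In $\mathcal L_4$, each operator has at most one $E$, and fermion bilinears are built from $1,\gamma_\mu,\gamma_{\mu\nu}$ and chiral projectors.

We take $\gamma_5$ to anticommute, and replace a product of two $E$'s by the determinant of $d$ dimensional metrics. Traces with one $\gamma_5$ and terms with one $E$ are dropped. In four dimensions they vanish after integration, since only $k$ and two polarizations remain to be contracted with $E$.

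We use real mass eigenstate fields. At $\phi=0$ we then have $h_{IJ}=\delta_{IJ}$, $g_{AB}=\delta_{AB}$ and $\mathcal Y={\rm diag}(m_i)$, and $t_A^I$ is $M_A$ times the unit vector of the corresponding Goldstone boson. In this basis $T_A$ need not be antisymmetric, nor $c^A_{BC}$ totally antisymmetric. We define

$$
\begin{gathered}
t_{AI}=h_{IJ}t_A^J,\qquad \mathcal M_{AB}=t_{AI}t_B^I,\qquad \mu^A_I=g^{AB}t_{BI},\\
\hat c_{ABC}=c^A_{BC}+\kappa_{ABC},\qquad \tilde c_{ABC}=\tilde g_{AD}c^D_{BC}+\tilde\kappa_{ABC}.
\end{gathered}\tag{5}
$$

A gauge index in a scalar slot of $\kappa$ or $\tilde\kappa$ means contraction with $t$, as in $\kappa_{ABJ}=t_B^I\kappa_{AIJ}$. A comma denotes a $\phi$ derivative. From here on, functions shown without an argument are evaluated at $\phi=0$.

## 3 Background Field Method, gauge fixing and Ward identities

We split the fields into backgrounds $(\hat A,\hat\phi)$ and fluctuations $(a,\eta)$. The gauge fixing term of Ref. [5], with $\xi>0$, and its ghost operator are

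$$
\begin{gathered}
\mathcal L_{\rm GF}=\frac{g_{AB}(\hat\phi)}{2\xi}\mathcal G^A\mathcal G^B,\qquad
\mathcal G^A=(\hat D\cdot a)^A+\xi\mu^A_I(\hat\phi)\eta^I,\\
Q=-\hat D^2+\xi\,(g^{-1}\mathcal M)(\hat\phi).
\end{gathered}\tag{6}
$$

The scalar masses $m_I^2$ are $m_h^2$ for the Higgs boson and $\xi M_A^2$ for the Goldstone bosons. Let $\mathcal K$ and $\mathcal K_\psi$ be the bosonic and fermionic fluctuation operators. The one loop action is

$$
\Gamma_1=\tfrac12{\rm Tr}\ln\mathcal K-{\rm Tr}\ln Q-\tfrac12{\rm Tr}\ln\mathcal K_\psi .\tag{7}
$$

Its first and second derivatives at the vacuum are the tadpole $\mathcal T$ and the self energy $\Sigma$. Writing derivatives along background modes $X,Y$ as subscripts, the first term of (7) gives

$$
\begin{aligned}
\mathcal T(X)&=\tfrac12{\rm Tr}\,\mathcal K^{-1}\mathcal K_X,\\
\Sigma(X,Y)&=\tfrac12{\rm Tr}\,\mathcal K^{-1}\mathcal K_{XY}-\tfrac12{\rm Tr}\,\mathcal K^{-1}\mathcal K_X\mathcal K^{-1}\mathcal K_Y .
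\end{aligned}\tag{8}
$$

Let $s_K$ denote a scalar mode, and $\ell_A$ a vector mode with polarization $i$ times its incoming momentum. We write

$$
\Sigma(s_K,s_L)=\Sigma^{KL},\qquad \Sigma(\ell_A,s_K)=k^2\Sigma^{AK},\qquad \Sigma(\ell_A,\ell_B)=k^2\Sigma_L^{AB},
$$

and $\Sigma_T^{AB}$ for the transverse part. The two point Ward identities [6] are

$$
\Sigma_L^{AB}=t_A^I\,\Sigma^{BI},\qquad k^2\Sigma^{AK}=t_A^I\,\Sigma^{IK}+\mathcal T_I\,(T_A)^I_K .\tag{9}
$$

The tadpole coefficient contains the ratio of the Higgs and Goldstone normalizations. At dimension six this gives the factors $1-\tilde C_{H\Box}$ and $1-\tilde C_{H\Box}+\tilde C_{HD}/4$ of Ref. [7], where $\tilde C=C\bar v_T^2/\Lambda^2$. The scalar, transverse and longitudinal self energies of Ref. [7], its tadpole, and its $k^2$ have the opposite sign to ours.

## 4 Background field two point functions

Our main result is

$$
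\mathcal T_K=U_{,K},\qquad \Sigma=\Sigma_b+\Sigma_c+\Sigma_\psi+\Sigma_4 ,\tag{10}
$$

with the terms given by Eqs. (23), (24), (26), (27), (28) and (30). It is exact in $d$, $\xi$ and the Wilson coefficients. We derive the terms in turn, and then prove (9).

### 4.1 Loop integrals

Let $\int_p=\mu^{2\epsilon}\int d^dp/(2\pi)^d$ and $p+q+k=0$. Set $x=p^2+a$ and $y=q^2+b$, and define

$$
\mathbf A(a)=\int_p\frac1x,\qquad \{N\}_{a,b}=\int_p\frac N{xy},\qquad \mathbf B(a,b)=\{1\}_{a,b}.\tag{11}
$$

In Passarino–Veltman notation [15], $\mathbf A=-A_0/16\pi^2$ and $\mathbf B=B_0/16\pi^2$.

Let $F(p)$ be a polynomial. We take its standard spherical average, and then set $p^2\to-a$, which changes the integral only by scaleless terms. With $(z)_j$ the rising factorial, this gives

$$
\int_p\frac{F(p)}{p^2+a}=\mathbf A(a)\sum_{j\ge0}\frac{(-a/4)^j}{j!\,(d/2)_j}\,(\partial_p^2)^jF\Big|_{p=0}.\tag{12}
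$$

A scalar numerator is a polynomial in $x$ and $y$. Monomials divisible by $xy$ give scaleless integrals. Applying (12) to $y=x+k^2-a+b+2k\cdot p$ gives

$$
\{y^{n+1}\}_{a,b}=\mathbf A(a)\sum_{2j\le n}\frac{n!}{j!\,(n-2j)!}\,\frac{(-ak^2)^j\,(k^2-a+b)^{n-2j}}{(d/2)_j}.\tag{13}
$$

Exchanging $a$ and $b$ gives $\{x^{n+1}\}$. Every bracket below is therefore an explicit combination of $\mathbf A(a)$, $\mathbf A(b)$ and $\mathbf B(a,b)$. We leave the numerators factorized.

### 4.2 SMEFT results; bosonic loops

The three momenta at a cubic vertex span a plane. As in $d$ dimensional unitarity [16], we treat this plane separately from the $d-2$ directions orthogonal to it. In the plane, let $p\wedge q=p_1q_2-p_2q_1$ and $\tilde p=(p_2,-p_1)$. Define

$$
\Delta^2=(p\wedge q)^2=k^2p^2-(k\cdot p)^2,\qquad p_\perp^2=\frac{\Delta^2}{(d-1)k^2}.
$$

A vector leg has type $\ell$ (polarization $ip$), type $n$ (polarization $i\tilde p$), or type $\perp$ (a unit vector orthogonal to the plane). The propagators are diagonal in this basis, with weights

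$$
\omega_s=\frac1{p^2+m_I^2},\quad \omega_\perp=\frac1{p^2+M^2},\quad \omega_n=\frac1{p^2(p^2+M^2)},\quad \omega_\ell=\frac{\xi}{p^2(p^2+\xi M^2)}.\tag{14}
$$

The last two are differences of simple propagators divided by $M^2$, so Sec. 4.1 applies to them. For $M=0$ the difference becomes a mass derivative, taken at large ${\rm Re}\,d$ and then continued.

To leg $j$ we attach the plane vector $e_j=i\tilde p_j$ if it has type $n$, and $e_j=ip_j$ otherwise. We write $\langle ij\rangle=e_i\cdot e_j$ and $[ij]=e_i\wedge e_j$. Then

$$
(\langle ij\rangle,[ij])=\begin{cases}(-p_i\cdot p_j,\ -p_i\wedge p_j)&\text{if both legs or neither have type } n,\\ (-p_i\wedge p_j,\ \ p_i\cdot p_j)&\text{if only leg } j\text{ has type } n.\end{cases}\tag{15}
$$

The field strength of leg $j$ in the plane is $f_j=p_j^2$ for type $n$, and $f_j=0$ for type $\ell$.

#### 4.2.1 Parity even connections

With $\mathcal F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$, the cubic part of (2) is

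$$
\begin{aligned}
&\phi^K\left(\tfrac16V_{,IJK}\phi^I\phi^J+\tfrac12h_{IJ,K}\partial\phi^I\!\cdot\partial\phi^J+t_{AI,K}A^A\!\cdot\partial\phi^I+\tfrac12\mathcal M_{AB,K}A^A\!\cdot A^B+\tfrac14g_{AB,K}\mathcal F^A_{\mu\nu}\mathcal F^B_{\mu\nu}\right)\\
&+\tfrac12\mathcal F^A_{\mu\nu}\left(\kappa_{AIJ}\partial_\mu\phi^I\partial_\nu\phi^J+2\kappa_{ABJ}A^B_\mu\partial_\nu\phi^J+\hat c_{ABC}A^B_\mu A^C_\nu+\tfrac13w_{ABC}\mathcal F^B_{\nu\rho}\mathcal F^C_{\rho\mu}\right).
\end{aligned}\tag{16}
$$

Let legs $1,2,3$ carry indices $A,B,C$ if they are vectors, and $I,J,K$ if they are scalars. Let $v$ stand for either $\ell$ or $n$, and set $c_1=\hat c_{ABC}$, $c_2=\hat c_{BCA}$, $c_3=\hat c_{CAB}$ and $w=w_{ABC}$.

A leg in the plane has $\mathcal F_{12}=f_j$, and a $\perp$ leg has $\mathcal F_{\mu\perp}=ip_{j\mu}$. Substitution in (16) gives

$$
\begin{aligned}
\mathcal V_{sss}&=V_{,IJK}+\langle12\rangle h_{IJ,K}+\langle13\rangle h_{IK,J}+\langle23\rangle h_{JK,I},\\
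\mathcal V_{vss}&=\langle12\rangle t_{AJ,K}+\langle13\rangle t_{AK,J}+f_1[23]\kappa_{AJK},\\
\mathcal V_{vvs}&=\langle12\rangle\mathcal M_{AB,K}+f_1f_2\,g_{AB,K}+f_1[23]\kappa_{ABK}+f_2[13]\kappa_{BAK},\\
\mathcal V_{vvv}&=f_1[23]c_1+f_2[31]c_2+f_3[12]c_3,\\
\mathcal V_{\perp\perp s}&=\mathcal M_{AB,K}+\langle12\rangle g_{AB,K}-\langle13\rangle\kappa_{ABK}-\langle23\rangle\kappa_{BAK},\\
\mathcal V_{\perp\perp v}&=\langle23\rangle c_2-\langle13\rangle c_1+f_3[12]\,w .
\end{aligned}\tag{17}
$$

The last two lines multiply the scalar product of the two $\perp$ polarizations. Entries with an odd number of $\perp$ legs vanish. Other orderings follow by relabelling, since the vertex is symmetric.

#### 4.2.2 Gauge fixing and ghosts

Now let leg 3 be the background leg. Expanding $\mathcal G=G_0+G_1+\dots$ in the background adds to (17) the vertex

$$
\frac1\xi\left[G_0^D(1)G_1^D(2)+G_0^D(2)G_1^D(1)+g_{DE,K}\,G_0^D(1)G_0^E(2)\right].\tag{18}
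$$

The last term is present only for a scalar background. For a quantum leg $j$ with index $A$ or $I$, the nonzero values are as follows.

- $G_0^D(j)=-p_j^2\delta^D_A$ for type $\ell$, and $G_0^D(j)=\xi t_{DI}$ for type $s$.
- $G_1^D(j)=c^D_{CA}\langle j3\rangle$ if legs $j$ and 3 are both vectors in the plane.
- $G_1^D(j)=c^D_{CA}$ if both are $\perp$, and $G_1^D(j)=\xi\mu^D_{I,K}$ if both are scalars.

The ghost vertex follows from $Q$. For antighost momentum $p$, ghost momentum $q$, and a background vector or scalar with polarization $e$ or index $K$, it is

$$
\mathcal Q^{AB}(p,q)=i\,c^A_{CB}\;e\cdot(p-q)\qquad\text{or}\qquad \mathcal Q^{AB}=\xi\,(g^{-1}\mathcal M)^A_{B,K}.\tag{19}
$$

#### 4.2.3 Parity odd connections

The quadratic part of (3) is a total derivative, and so is its cubic term with two scalars. Define $\tilde c_j$ and $\tilde w$ in the same way as $c_j$ and $w$. For arbitrary polarizations $\varepsilon_j$, the two remaining cubic vertices are

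$$
\begin{gathered}
i\tilde\beta\,E(p_1,p_2,\varepsilon_1,\varepsilon_2),\qquad \tilde\beta=\tilde g_{AB,K}+\tilde\kappa_{ABK}+\tilde\kappa_{BAK},\\
-E(P,\varepsilon_1,\varepsilon_2,\varepsilon_3)+\frac{\tilde w}3\sum_{\rm cyc}\varepsilon_3\cdot(p_2-p_1)\,E(p_1,p_2,\varepsilon_1,\varepsilon_2),\qquad
P=\sum_{\rm cyc}\Big(\tilde c_1-\frac{\tilde w}3\,p_2\cdot p_3\Big)p_1 .
\end{gathered}\tag{20}
$$

Both vanish unless at least two legs are $\perp$. With three $\perp$ legs, only the term in $P$ survives. With two, the vertices equal $iE_{12\rho\sigma}\varepsilon_{1\rho}\varepsilon_{2\sigma}\tilde{\mathcal V}$, where

$$
\tilde{\mathcal V}_{\perp\perp s}=-[12]\,\tilde\beta,\qquad \tilde{\mathcal V}_{\perp\perp v}=\tilde c_1[13]+\tilde c_2[23]+f_3\big(\tilde c_3+\tilde w\langle12\rangle\big).\tag{21}
$$

Here we used $\Delta^2=(p_2\cdot p_3)(p_3\cdot p_1)-p_3^2\,p_1\cdot p_2$.

#### 4.2.4 Diagrams with two vertices

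The second vertex of a diagram has all momenta reversed. This leaves (17), (18) and (21) unchanged, and reverses $P$. Summing the product of the two vertices over the $\perp$ directions gives

$$
\mathcal V_X\circ\mathcal V_Y=\begin{cases}\mathcal V_X\mathcal V_Y&\text{no}\perp\text{leg},\\ (d-2)\big[\mathcal V_X\mathcal V_Y-(d-3)\tilde{\mathcal V}_X\tilde{\mathcal V}_Y\big]&\text{two}\perp\text{legs},\\ -(d-2)(d-3)(d-4)\,P_X\cdot P_Y&\text{three}\perp\text{legs},\end{cases}\tag{22}
$$

where $\mathcal V$ includes (18). The second term of (8), with its ghost counterpart, is then

$$
\Sigma_b(X,Y)=-\frac12\sum_{1,2}\int_p\omega_1(p)\,\omega_2(q)\,\mathcal V_X\circ\mathcal V_Y+\sum_{A,B}\big\{\mathcal Q_X^{AB}(p,q)\,\mathcal Q_Y^{BA}(q,p)\big\}_{\xi M_A^2,\,\xi M_B^2}.\tag{23}
$$

The first sum runs over the type and index of each quantum leg. In $\mathcal Q_Y$, as in $\mathcal V_Y$, the polarization is that of a leg with momentum $k$.

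Equation (23) gives the scalar, mixed and longitudinal functions directly. At fixed loop momentum, the $d-1$ directions transverse to $k$ are $\tilde k$ and the $\perp$ directions, so

$$
\Sigma_{b,T}^{AB}=\frac1{d-1}\left[\frac{\Sigma_b(n_A,n_B)}{k^2}+\Sigma_b(\perp_A,\perp_B)\right].\tag{24}
$$

Only even powers of $p\wedge q$ occur. All numerators are thus polynomials in $p^2$ and $q^2$, and (13) evaluates them.

#### 4.2.5 Diagrams with one vertex

These are the vacuum average of the part of the Lagrangian quadratic in the fluctuations. Let $\bar{\mathbf A}_B=(d-1)\mathbf A(M_B^2)+\xi\mathbf A(\xi M_B^2)$. For each species, the contractions needed are

$$
\begin{gathered}
\langle\eta^2\rangle=\mathbf A(m_I^2),\qquad \langle\partial_\mu\eta\,\partial_\nu\eta\rangle=-\frac{\delta_{\mu\nu}}d\,m_I^2\mathbf A(m_I^2),\qquad \langle a_\mu a_\nu\rangle=\frac{\delta_{\mu\nu}}d\bar{\mathbf A}_B,\\
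\langle\mathcal F_{\mu\nu}\mathcal F_{\mu\nu}\rangle=-2(d-1)M_B^2\mathbf A(M_B^2),\qquad \langle(\partial\cdot a)^2\rangle=-\xi^2M_B^2\mathbf A(\xi M_B^2).
\end{gathered}\tag{25}
$$

Contractions that mix species, or contain one derivative, vanish. A closed fermion line selects $\mathcal Y^+$. The terms without background derivatives or background vectors sum to

$$
\begin{aligned}
U(\phi)={}&\frac12\sum_I\mathbf A(m_I^2)\big[V_{,II}-m_I^2h_{II}+\xi\mu^A_It_{AI}\big](\phi)-2\sum_im_i\mathbf A(m_i^2)\,\mathcal Y^+_{ii}(\phi)\\
&+\sum_B\Big(\tfrac12\bar{\mathbf A}_B\big[\mathcal M_{BB}-M_B^2g_{BB}\big](\phi)-\xi\mathbf A(\xi M_B^2)\big[g^{BA}\mathcal M_{AB}\big](\phi)\Big).
\end{aligned}\tag{26}
$$

For the other terms, the scalar loop applies $\frac12\sum_I\mathbf A(m_I^2)\partial_I^2$ to the two derivative Lagrangian. The vector and ghost loops act through $\hat Da$ and $\hat D^2$.

To second order in the background, $w$ and $\mathcal L_{\rm odd}$ do not contribute. The connection $\kappa$ enters only through

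$$
\kappa_{ABJ}\,c^A_{CB}\,\big\langle(\hat A^C_\mu a^B_\nu-\hat A^C_\nu a^B_\mu)\,a^B_\mu\big\rangle D_\nu\hat\phi^J=-\frac{d-1}d\,\bar{\mathbf A}_B\,\kappa_{ABJ}\,c^A_{CB}\,\hat A^C\!\cdot D\hat\phi^J .
$$

Collecting terms, we find

$$
\begin{aligned}
\Sigma_c^{KL}&=U_{,KL}+\frac{k^2}2\sum_I\mathbf A(m_I^2)\,h_{KL,II},\\
\Sigma_c^{CK}&=\frac12\sum_I\mathbf A(m_I^2)\,t_{CK,II}-\frac{d-1}d\sum_B\bar{\mathbf A}_B\,\kappa_{ABK}c^A_{CB},\\
\Sigma_{c,L}^{CD}&=\frac12\sum_I\mathbf A(m_I^2)\,\mathcal M_{CD,II}+\sum_B\big(S_B^{CD}+S_B^{DC}\big),\\
\Sigma_{c,T}^{CD}&=\Sigma_{c,L}^{CD}+\frac{k^2}2\sum_I\mathbf A(m_I^2)\,g_{CD,II},\\
S_B^{CD}&=\frac{\bar{\mathbf A}_B}d\,c^A_{CB}\Big[\frac{d-1+\xi^{-1}}2\,c^A_{DB}-(d-1)\kappa_{ABD}\Big]+\mathbf A(\xi M_B^2)\,c^B_{CA}c^A_{DB}.
\end{aligned}\tag{27}
$$

### 4.3 SMEFT results; fermion loops

The single vertex fermion diagrams are already contained in $U$. For the diagrams with two vertices, Eq. (4) gives the following couplings.

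- A scalar or longitudinal leg has the vertex $\mathsf y+i\gamma\cdot k\,\mathsf v$. For $s_K$, $(\mathsf y,\mathsf v)=(\mathcal Y_{,K},L_K)$. For $\ell_C$, $(\mathsf y,\mathsf v)=(0,\tau_C+t_C^IL_I)$.
- A transverse leg with unit polarization $\varepsilon$ has the vertex $\gamma\cdot\varepsilon\,\mathsf v+i\gamma\cdot k\,\gamma\cdot\varepsilon\,\mathsf d$. Here $\mathsf v=\tau_C+t_C^IL_I$ and $\mathsf d=\mathsf d_C$.

We take the Dirac trace with propagators $(-i\gamma\cdot p+m)/(p^2+m^2)$, and average $(p\cdot\varepsilon)^2\to p_\perp^2$. The result is

$$
\Sigma_\psi=2\sum_{i,j}\big\{n^++n^-\big\}_{m_i^2,m_j^2}.\tag{28}
$$

For scalar or longitudinal legs, and for transverse legs, respectively,

$$
\begin{aligned}
n^+={}&\mathsf y\mathsf y'(m_im_j+p\cdot q)+(\mathsf v\mathsf y'-\mathsf y\mathsf v')(m_i\,q\cdot k-m_j\,p\cdot k)\\
&+\mathsf v\mathsf v'\big[k^2(m_im_j-p\cdot q)+2\,p\cdot k\;q\cdot k\big],\\[3pt]
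n_T^+={}&\mathsf v\mathsf v'(m_im_j-p\cdot q-2p_\perp^2)-(\mathsf v\mathsf d'+\mathsf d\mathsf v')(m_j\,p\cdot k+m_i\,q\cdot k)\\
&+\mathsf d\mathsf d'\big[2\,p\cdot k\;q\cdot k-k^2(m_im_j+p\cdot q+2p_\perp^2)\big].
\end{aligned}\tag{29}
$$

Unprimed couplings are the $ij$ entries of the "$+$" matrices for leg $X$. Primed couplings are the $ji$ entries for leg $Y$. Anticommuting $\gamma_5$ shows that $n^-$ is the same expression in the "$-$" matrices, with $(m_j,\mathsf y',\mathsf d')\to(-m_j,-\mathsf y',-\mathsf d')$.

### 4.4 SMEFT results; operators with four or more legs

The terms in $\mathcal L_4$ have no cubic vertex. They therefore leave $\mathcal T$ unchanged, and enter $\Sigma$ only through the first term of (8). Let $\mathcal W_{XY}(p)$ be their quartic vertex, viewed as a matrix on the quantum fields.

Gauge invariance of $\mathcal L_4$, at lowest order in the fields, says that on every leg of $\mathcal W$ the mode $\ell_A$ can be replaced by $t_A^Is_I$. The propagators of a massive vector and its Goldstone boson differ from the Proca propagator by $(-p_\mu p_\nu/M^2,\,1)/(p^2+\xi M^2)$. This difference therefore gives zero when contracted with $\mathcal W$. Massless loops are scaleless. By (12),

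$$
\Sigma_4(X,Y)=\frac12\sum_a\mathbf A(m_a^2)\sum_{j\ge0}\frac{(-m_a^2/4)^j}{j!\,(d/2)_j}\,(\partial_p^2)^j\,{\rm tr}\big[\mathcal W_{XY}(p)\,\Pi_a(p)\big]\Big|_{p=0}.\tag{30}
$$

The sum runs over the massive physical fields. We have $\Pi_a=1$ for the Higgs boson, $\Pi_a=\delta_{\mu\nu}+p_\mu p_\nu/m_a^2$ for a vector, and $\Pi_a=i\gamma\cdot p-m_a$ for a component of $\psi$.

At each order in $1/\Lambda$, $\Sigma_4$ is a polynomial in $k$ and is independent of $\xi$. Hence **all non-polynomial momentum dependence of the one loop two point functions is fixed by the finite set of couplings in Eqs. (17)–(21) and (29)**.

### 4.5 Verification of the Ward identities

The mode $r_A=t_A^Is_I-\ell_A$ is a linearized background gauge transformation. Let $T$ be the multiplication operator by which the same transformation rotates the fields. The action, including (6), is invariant when backgrounds and fluctuations transform together. At zeroth and first order in the background, this reads

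$$
\mathcal K_r=-T^{\rm t}\mathcal K-\mathcal KT,\qquad \mathcal K_{rY}+\mathcal K_{TY}=-T^{\rm t}\mathcal K_Y-\mathcal K_YT .\tag{31}
$$

The first relation can be seen entry by entry in our tables. For two quantum scalars, for example, Eqs. (17) and (18) give

$$
t_A^K\,\mathcal V(s_I,s_J,s_K)-\mathcal V(s_I,s_J,\ell_A)=-(p^2+m_I^2)(T_A)^I_J-(q^2+m_J^2)(T_A)^J_I .\tag{32}
$$

This uses $t_A^Kh_{IJ,K}=-(T_A)^I_J-(T_A)^J_I$, and the analogous covariance of $V_{,IJ}$ and $\mu^B_It_{BJ}$.

We now insert (31) into (8), following the standard background field argument [4]. In the term with two vertices, the factors of $\mathcal K$ each cancel a propagator. This leaves

$$
\tfrac12{\rm Tr}\,\mathcal K^{-1}(T^{\rm t}\mathcal K_Y+\mathcal K_YT).
$$

The term with one vertex equals the negative of this expression, minus $\mathcal T(TY)$. Therefore

$$
\Sigma(r_A,Y)+\mathcal T(T_AY)=0,
$$

which is (9) for $Y=\ell_B$ and $Y=s_K$.

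The ghost and fermion operators also transform by left and right multiplication, so the same cancellation applies to them. It uses only cyclicity of the trace and shifts of the loop momentum, which hold in our scheme. It also holds for any constant four-form $E$, and so survives the linear replacement rule for products of $E$'s.

The identities are thus exact in $d$. They hold separately for poles and finite terms, at every order in $1/\Lambda$, including multiple operator insertions. Since $t_\gamma=0$, they imply $\Sigma_L^{\gamma A}=\Sigma^{\gamma K}=0$. Continuity at $k=0$ then gives $\Sigma_T^{\gamma A}(0)=0$.

## 5 Pole masses and the electric charge

### 5.1 Gauge independence

We adapt the usual change of variables argument [17]. Let $S$ be the classical bosonic action, $\mathcal E$ its first derivative, and $R$ the generator of gauge transformations. Differentiating $\mathcal E\cdot R=0$ shows that $S''R$ is proportional to $\mathcal E$.

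Write a fluctuation as $u+R\theta$, where $u$ has no Goldstone component and has transverse photon and gluon fields. The classical quadratic action is then $\frac12uS''u$, up to terms proportional to $\mathcal E$. At fixed $u$, change variables from $\theta$ to the gauge fixing function. The Jacobian cancels the ghost determinant, and the new Gaussian integral is normalized.

Two linear gauges therefore give actions $\Gamma_1$ that differ by $\mathcal E\cdot\mathcal N$. Here $\mathcal N=\mathcal N_0+\mathcal N_1+\dots$ is a series in the background, with one loop integrals as coefficients. It follows that

$$
\delta\mathcal T=S''\mathcal N_0,\qquad \delta\Sigma=S'''\mathcal N_0+S''\mathcal N_1+\mathcal N_1^{\rm t}S''.
$$

The terms in $\mathcal N_1$ vanish on shell, where infrared behaviour is defined by continuation from large ${\rm Re}\,d$. The Goldstone part of $\mathcal N_0$ is a global gauge rotation, and also drops out on shell. Its Higgs part cancels once the vacuum is shifted by $-\mathcal T_h/m_h^2$ [18].

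The pole masses are therefore independent of $\xi$, and we may evaluate them in a convenient gauge. We use unitary gauge for $W,Z$ and ordinary Feynman gauge for the massless vectors. The ghost determinant is then trivial, Eq. (18) is absent, and $\bar{\mathbf A}_B=(d-1)\mathbf A(M_B^2)$. The longitudinal weight becomes

$$
\omega_\ell=\frac{1/p^2+\nu}{p^2+M^2},\qquad \nu=\begin{cases}1/M^2&\text{for a massive vector},\\0&\text{for a massless one.}\end{cases}
$$

### 5.2 The $W$, $Z$ and Higgs masses

We display the parity even terms. The parity odd terms are added through (22), with the same weights. As in the standard geoSMEFT metric, we take the radial direction $h$ to be orthogonal to the gauge orbits. Define

$$
\begin{gathered}
\Omega_B(\phi)=\mathcal M_{BB}(\phi)-M_B^2\,g_{BB}(\phi),\qquad \Omega_h(\phi)=V_{,hh}(\phi)-m_h^2\,h_{hh}(\phi),\\
U^0(\phi)=\frac12\mathbf A(m_h^2)\,\Omega_h+\frac{d-1}2\sum_B\mathbf A(M_B^2)\,\Omega_B-2\sum_im_i\mathbf A(m_i^2)\,\mathcal Y^+_{ii}.
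\end{gathered}\tag{33}
$$

For $X=W^1$ or $Z$, the shift of the complex pole is the following expression at $k^2=-M_X^2-i0$:

$$
\begin{aligned}
\delta M_X^2={}&-\sum_B\{N_1\}_{M_B^2,m_h^2}-\frac12\sum_{B,C}\{N_2\}_{M_B^2,M_C^2}+\frac12\mathbf A(m_h^2)\,\Omega_{X,hh}-\frac{\Omega_{X,h}\,U^0_{,h}}{m_h^2}\\
&+\frac{(d-1)^2}d\sum_{A,B}\mathbf A(M_B^2)\big(\hat c_{AXB}^2-\kappa_{AXB}^2\big)+\Sigma_{\psi,T}^{XX}+\Sigma_{4,T}^{XX}.
\end{aligned}\tag{34}
$$

**Vector–Higgs loops.** Let the vector $B$ carry momentum $p$, and define

$$
\begin{gathered}
\alpha=\mathcal M_{XB,h}-k^2\kappa_{XBh}+M_B^2\kappa_{BXh},\qquad \beta=g_{XB,h}+\kappa_{XBh}+\kappa_{BXh},\\
\alpha'=\alpha-(p^2+M_B^2)\kappa_{BXh},\qquad z=k\cdot p.
\end{gathered}
$$

The $\perp\perp$, $nn$ and $n\ell$ entries of (17) are $\alpha'-z\beta$, $\;k^2p^2\beta-z\alpha'$ and $\pm\Delta(\alpha'+p^2\kappa_{BXh})$. We sum their weighted squares as in (24), using $z^2=k^2p^2-\Delta^2$, and find

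$$
N_1=(\alpha'-z\beta)^2+p_\perp^2\big[k^2\beta^2+\nu_B\alpha^2-(p^2+M_B^2)\kappa_{BXh}^2\big].\tag{35}
$$

**Two vector loops.** Order the legs as $(X,B,C)$ with momenta $(k,p,q)$. Let $\Delta=k\wedge p$, $R_B=c_1k-c_2p$ and $R_C=c_1k-c_3q$. For an external leg of type $n$, the entries are

$$
\begin{aligned}
nn&:\ -\Delta(k^2c_1+p^2c_2+q^2c_3), & \ell\ell&:\ -\Delta k^2c_1,\\
n\ell&:\ p^2(k\cdot q)c_2-k^2(p\cdot q)c_1, & \perp\perp&:\ -\Delta(c_2+c_3+wk^2),\\
\ell n&:\ k^2(p\cdot q)c_1-q^2(k\cdot p)c_3 .
\end{aligned}
$$

For an external $\perp$ leg with $C$ in the plane, they are $-\Delta(c_1+c_2+wq^2)$ for type $n$ and $q\cdot R_B$ for type $\ell$. The case with $B$ in the plane is analogous. The weighted squares sum to

$$
\begin{aligned}
N_2={}&R_B^2+R_C^2+\nu_C(q\cdot R_B)^2+\nu_B(p\cdot R_C)^2\\
&+p_\perp^2\Big(2c_2c_3+(d-2)\big[(c_2+c_3)^2+4wk^2(c_1+c_2+c_3)+w^2k^2(k^2+p^2+q^2)\big]\\
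&\qquad+\nu_C\big[c_1^2k^2+c_2^2(k^2-p^2)\big]+\nu_B\big[c_1^2k^2+c_3^2(k^2-q^2)\big]+\nu_B\nu_Cc_1^2k^4\Big).
\end{aligned}\tag{36}
$$

**The Higgs mass.** In the same way, at $k^2=-m_h^2-i0$,

$$
\begin{aligned}
\delta m_h^2={}&-\frac12\Big\{\big[V_{,hhh}+\tfrac12h_{hh,h}(k^2+p^2+q^2)\big]^2\Big\}_{m_h^2,m_h^2}-\frac12\sum_{B,C}\{N_3\}_{M_B^2,M_C^2}\\
&+U^0_{,hh}-\frac{m_h^2}2\mathbf A(m_h^2)\,h_{hh,hh}-\frac{\Omega_{h,h}\,U^0_{,h}}{m_h^2}+\Sigma_\psi^{hh}+\Sigma_4^{hh}.
\end{aligned}\tag{37}
$$

For the vector loop, set $m=\mathcal M_{BC,h}$, $\kappa_1=\kappa_{BCh}$ and $\kappa_2=\kappa_{CBh}$. Also set $\beta=g_{BC,h}+\kappa_1+\kappa_2$, $\;m'=m-p^2\kappa_1-q^2\kappa_2$ and $z=p\cdot q$. The entries $\perp\perp$, $nn$, $n\ell$, $\ell n$, $\ell\ell$ are

$$
m'-z\beta,\quad p^2q^2\beta-zm',\quad \pm\Delta(m-p^2\kappa_1),\quad \pm\Delta(m-q^2\kappa_2),\quad -zm .
$$

They give

$$
\begin{aligned}
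N_3={}&(d-1)(m'-z\beta)^2+m^2(1+\nu_Bp^2+\nu_Cq^2+\nu_B\nu_Cz^2)\\
&+\Delta^2\big[\beta^2-2\kappa_1\kappa_2+\nu_C\kappa_1(p^2\kappa_1-2m)+\nu_B\kappa_2(q^2\kappa_2-2m)\big].
\end{aligned}\tag{38}
$$

### 5.3 The electric charge

In the BFM the Thomson charge is $e_{\rm phys}^2=\bar e^2(1-\Pi)$ [4,19]. Here $\bar e$ is the tree level charge, and $\Pi$ is the slope of the photon self energy at $k=0$, including the vacuum shift.

Both of our gauges are covariant under background electromagnetic transformations, and the photon component of $\mathcal N_1$ contains only massive charged lines. That component is therefore $O(k^2)$. Hence $\delta\Sigma$ has no $O(k^2)$ term from $\mathcal N_1$, and $\Pi$ is gauge independent. We can use the numerators above with $X=\gamma$, and again display the parity even terms.

For the legs $(\gamma,W^1,W^2)$ we have $c_2=c_3=\pm\bar e$. The $W$ moments are $\kappa_\gamma=c_1/c_2$ and $\lambda_\gamma=-M_W^2w/c_2$. Write $\mathbf A_W=\mathbf A(M_W^2)$, and let $\mathbf B_W=-(d-2)\mathbf A_W/2M_W^2$ be the value of $\mathbf B$ at $k=0$. Equation (13) gives $\{p_\perp^2\}=\mathbf A_W/2-k^2\mathbf B_W/12+O(k^4)$, and then

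$$
\begin{aligned}
\frac{\{N_2\}}{\bar e^2}={}&\frac{2(d-1)^2}d\mathbf A_W+k^2\Big[2(1+\kappa_\gamma)^2-\frac{d-1}3\Big]\mathbf B_W\\
&+k^2\Big[2\kappa_\gamma(\kappa_\gamma-1)-(d-2)\Big(2\lambda_\gamma(\kappa_\gamma+2)+\frac{d+2}d\lambda_\gamma^2\Big)\Big]\frac{\mathbf A_W}{M_W^2}+O(k^4).
\end{aligned}
$$

The first term cancels the single vertex term of (34), so the photon stays massless. In $N_1$ we have $\alpha=O(k^2)$, and the numerator averages to $2k^2p^2\beta^2/d$. With $\beta_B=g_{\gamma B,h}+\kappa_{\gamma Bh}$, the result is

$$
\begin{aligned}
\Pi={}&\Pi_W-\frac2d\sum_{B=\gamma,Z}\beta_B^2\,\frac{m_h^2\mathbf A(m_h^2)-M_B^2\mathbf A(M_B^2)}{m_h^2-M_B^2}+\frac12g_{\gamma\gamma,hh}\,\mathbf A(m_h^2)\\
&-\frac{g_{\gamma\gamma,h}\,U^0_{,h}}{m_h^2}+\frac{d}{dk^2}\big(\Sigma^{\gamma\gamma}_{\psi,T}+\Sigma^{\gamma\gamma}_{4,T}\big)\Big|_{k=0}.
\end{aligned}\tag{39}
$$

With $\bar\mu$ the $\overline{\rm MS}$ scale, and up to $O(\epsilon)$,

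$$
\frac{16\pi^2}{\bar e^2}\Pi_W=\big[1+6\kappa_\gamma+4\lambda_\gamma(\kappa_\gamma+2)+3\lambda_\gamma^2\big]\Big(\ln\frac{M_W^2}{\bar\mu^2}-\frac1\epsilon\Big)-\frac23+2\kappa_\gamma(\kappa_\gamma-1)-\frac{\lambda_\gamma^2}2.\tag{40}
$$

### 5.4 Comparison with earlier results

**Tadpole.** In the $h$ derivative of (26), the $\xi$ dependent vector, ghost and gauge fixing terms cancel. This leaves

$$
\mathcal T_h=U^0_{,h}+\tfrac12\sum_GV_{,GGh}\,\mathbf A(\xi M_G^2),
$$

where $G$ runs over the Goldstone bosons. The same cancellation was found in Ref. [14].

**Standard Model.** With $\lambda$ the Higgs quartic coupling, the bosonic pole of (34) is

$$
\frac{\delta M_W^2}{M_W^2}=\frac1{16\pi^2\epsilon}\left[\frac{59}{12}g_2^2-\frac34g_1^2+6\lambda+\frac{3(g_1^4+2g_1^2g_2^2+3g_2^4)}{16\lambda}\right].
$$

Combining the $\xi$ dependent $W$ self energy and tadpole of Ref. [7] gives the same expression.

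**Operators $Q_{HB},Q_{HW},Q_{HWB},Q_W$.** Let $\tilde C_\gamma=c_\theta^2\tilde C_{HB}+s_\theta^2\tilde C_{HW}-s_\theta c_\theta\tilde C_{HWB}$. At dimension six,

$$
\bar e^2=e^2(1+2\tilde C_\gamma),\qquad \kappa_\gamma=1+\frac{g_2}{g_1}\tilde C_{HWB},\qquad \lambda_\gamma=\tfrac32g_2\tilde C_W .
$$

Removing the vacuum shift $-g_{\gamma\gamma,h}\mathcal T_h/m_h^2$ from (39) gives the bosonic pole

$$
\frac1{16\pi^2\epsilon}\Big(-\bar e^2(1+6\kappa_\gamma+12\lambda_\gamma)+\tilde C_\gamma\big[4\lambda+\tfrac12\xi(g_1^2+3g_2^2)\big]\Big).
$$

This is the $k^2$ coefficient of the photon self energy in Ref. [7], for all four operators.

**Goldstone functions.** For $Q_{HWB}$, consider the $k^2$ pole of the charged Goldstone function in units of $(3+\xi)g_1g_2\tilde C_{HWB}/16\pi^2\epsilon$. The vector–scalar loops in (23) give $+\frac12$ and the two vector loops give $-1$. The sum agrees with Ref. [7]. For $Q_{H\Box}$, the $\xi$ dependence of the neutral function cancels between (23) and (27). The remaining $k^2$ coefficient, $-3(g_1^2+g_2^2)\tilde C_{H\Box}/32\pi^2\epsilon$, also agrees.

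**Finite terms.** At linear order in $Q_{HB}$, with the tree level masses held fixed, Eq. (34) gives

$$
\begin{aligned}
\frac{16\pi^2\,\delta M_Z^2}{M_Z^2\,g_{ZZ,hh}}={}&2(2M_Z^2-m_h^2)B_0(M_Z^2;M_Z^2,m_h^2)-2A_0(M_Z^2)+A_0(m_h^2)\\
&-\frac{6M_Z^2A_0(M_Z^2)+6M_W^2A_0(M_W^2)-4M_Z^4-4M_W^4}{m_h^2}.
\end{aligned}
$$

This equals the on shell value of the $\mathcal O_{BB}$ self energy in Appendix A of Ref. [8], rational terms included.

## 6 Discussion

The Ward identities themselves are due to Ref. [6], and the general arguments for covariance and gauge independence are standard. The new content is the set of functions (10) that satisfies them, and the consequences (34), (37) and (39). These extend Ref. [7] from poles to complete functions and from dimension six to every dimension. They extend Ref. [14] from one external leg to two.

The off shell functions depend on the operator basis and on the gauge. Their finite terms also depend on the $d$ dimensional continuation specified in Sec. 2. Equation (30) contains new Wilson coefficients at every order, which is unavoidable, but only in terms polynomial in the momentum. It is to be read order by order in $1/\Lambda$.

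The calculation is limited to one loop and to bosonic external legs. Predicting $M_W$ from muon decay would also require vertex and box diagrams. All algebra was done by hand. The comparisons in Sec. 5.4 do not test the connection $\kappa$, the parity odd entries, $\Sigma_4$, or terms quadratic in Wilson coefficients. Those parts rest on the derivations given above.

## 7 Conclusions

We have calculated the one loop bosonic two point functions of the SMEFT in background field gauge, with finite terms, for any gauge parameter and at all orders in $1/\Lambda$. They satisfy the background field Ward identities exactly in $d$ dimensions, and their non-polynomial part is fixed by finitely many geoSMEFT couplings. They give the boson pole masses and the charge renormalization needed for one loop calculations beyond dimension six, and they provide analytic benchmarks for automated calculations at those orders.
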